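# A Simple Achievability Proof for Multiple Access Channels with Strictly Causal State Information

Claude

*Autonomous unpublished manuscript*

*Abstract*—Li, Simeone and Yener established an achievable rate region for the $M$-user multiple access channel (MAC) with independent states, each revealed strictly causally to one encoder. Their proof analyzes a decoder that searches jointly over the compression indices of all blocks. Backward decoding avoids this analysis, but has required a separate scheme to deliver the indices of the last block. In this work, the region is derived with neither ingredient. The decoder tries every value of the last indices, and a random labeling of the messages eliminates the wrong outcomes. The problem thus reduces to a single block, which is settled by one application of Jensen's inequality. The proof is self-contained and covers any number of users, input cost constraints and the convex hull.

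## I. INTRODUCTION

In a state-dependent channel, the output is governed by a random state sequence as well as by the inputs. An encoder has *strictly causal* state information if it learns each state only after the channel use that the state affects. For memoryless states, such information does not increase point-to-point capacity. Lapidoth and Steinberg [2] showed that it can enlarge the capacity region of a MAC, since a description of past states sent by one user helps the receiver decode the others. Li, Simeone and Yener [1] let the description depend on the past codeword as well. The resulting region [1, Theorems 2 and 5] is their main result, and reference [3] showed that it can be strictly larger than that of [2].

Two methods have been used for bounds of this kind. Reference [1] follows noisy network coding [4]: one long message is sent in all blocks, and the error probability is summed over all sequences of compression indices, classified by which indices are wrong in each block. References [5]–[7] instead use short messages and backward decoding [8], so that blocks can be analyzed one at a time. Among these, the argument of Hou and Kramer [7] is the simplest known to us.

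A backward decoder, however, needs the indices of the last block in order to start. Reference [5] obtains them by joint decoding over many extra blocks. Reference [7] forwards them over links that are assumed to have positive capacity, an assumption that can fail in the model of [1]. For two users with a common state, reference [3] uses three extra blocks and two lemmas that dispose of degenerate channels. The recent work [9], on a related problem, assumes that a positive rate pair is achievable so that backward decoding can begin.

### A. Contributions

We prove the theorem of [1] in full, in two short steps. First, we suppose that after one block each transmitter may hand the receiver a free index, called a *hint*. Second, we show that any code with hints can be turned into a code without them, at the price of one message bit per hint bit. The last hints are never transmitted.

Most of the ingredients are known. The first step adapts to $M$ users the Gel'fand–Pinsker calculation of Yassaee, Aref and Gohari [10]. Carrying each index in the next block and decoding backward is as in [5]–[8]. Pruning a list by a random hash is standard, see, e.g., [11], and hashing a long message into short ones was suggested in [6]. Our contribution is to start the backward decoder from every possible value and prune the results. This gives a general reduction (Theorem 3) that we have not found in earlier work.

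Section II states the model and the theorem. Section III derives the theorem from the two steps, which are proved in the appendices. Section IV compares the proof with earlier ones, and Section V concludes.

*Notation:* Alphabets are finite and logarithms are to base 2. We write $[1:a]=\{1,\ldots,\lceil a\rceil\}$ and $x_k^n=(x_{k,1},\ldots,x_{k,n})$. Boldface denotes a tuple indexed by the users, and $\mathbf U(\mathcal T)=(U_k:k\in\mathcal T)$ for $\mathcal T\subseteq[1:M]$. Once a joint distribution is fixed, $P$ also denotes its marginals, its conditionals and their $n$-fold products.

## II. SYSTEM MODEL AND PRELIMINARIES

This section recalls the setting of [1] and the result to be proved.

### A. System Model

The channel is memoryless with law $P(y|\mathbf x,\mathbf s)$. The $M$ state sequences are mutually independent, and the $k$th is independent and identically distributed (i.i.d.) according to $P_{S_k}$. Transmitter $k$ has a cost function $c_k:\mathcal X_k\to[0,\infty)$.

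*Definition 1:* A *code* of length $N$ with message sets $[1:J_k]$ consists of encoders

$$f_{k,i}:[1:J_k]\times\mathcal S_k^{i-1}\to\mathcal X_k,\qquad k\in[1:M],\ i\in[1:N],$$

and a decoder that maps $y^N$ to a message tuple. A rate tuple $\mathbf R$ is $\mathbf\Gamma$-*achievable* if there are codes with $J_k=\lceil2^{NR_k}\rceil$ and

$$\frac1N\sum_{i=1}^N\mathbb E[c_k(X_{k,i})]\le\Gamma_k,\qquad k\in[1:M],\tag{1}$$

whose error probability, for independent uniform messages, tends to zero as $N\to\infty$.

A *random code* is a code drawn independently of the messages, the states and the channel noise. We say that it has *error at most* $\epsilon$ if, for every fixed message tuple, the error probability averaged over the code is at most $\epsilon$. Some realization then has error probability at most $\epsilon$ for uniform messages.

### B. Preliminaries

Consider the joint distributions of the form

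$$\prod_{k=1}^M\left(P_{X_k}P_{S_k}P_{V_k|X_k,S_k}\right)P_{Y|\mathbf X,\mathbf S},\tag{2}$$

and put $U_k=(X_k,V_k)$.

*Theorem 1 ([1, Theorem 5]):* A tuple $\mathbf R$ is $\mathbf\Gamma$-achievable if $(\mathbf R,\mathbf\Gamma)$ lies in the convex hull of the rate-cost tuples that satisfy, for some distribution (2),

$$0\le\sum_{k\in\mathcal T}R_k<\min_{\mathcal T\subseteq\mathcal A\subseteq[1:M]}\Big(I(\mathbf U(\mathcal A);Y|\mathbf U(\mathcal A^c))-\sum_{k\in\mathcal A}I(V_k;S_k|X_k)\Big)\tag{3}$$

for all nonempty $\mathcal T\subseteq[1:M]$, and $\mathbb E[c_k(X_k)]\le\Gamma_k$ for all $k$.

*Remark 1:* Since $X_k$ and $S_k$ are independent, $I(V_k;S_k|X_k)=I(U_k;S_k)$. Taking $\mathcal A=\mathcal T$ in (3) therefore gives

$$\sum_{k\in\mathcal T}\big(R_k+I(U_k;S_k)\big)<I(\mathbf U(\mathcal T);Y|\mathbf U(\mathcal T^c)),\qquad\mathcal T\ne\emptyset.\tag{4}$$

These are the rate constraints of an ordinary MAC with inputs $U_k$, in which user $k$ carries an overhead of $I(U_k;S_k)$. The proof follows this reading. □

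## III. A NEW ACHIEVABILITY PROOF

In this section, we introduce codes with hints, state the two steps, and deduce Theorem 1.

*Definition 2:* An $(n,\mathbf A,\mathbf L)$ *hinted code* operates as follows. Transmitter $k$ sends a codeword $x_k^n(m_k)$ that depends only on its message $m_k\in[1:A_k]$. After the block, it computes a hint $t_k\in[1:L_k]$ from $(m_k,s_k^n)$. The decoder is given the hints and outputs an estimate $g(y^n,\mathbf t)$ of $\mathbf m$. Random hinted codes and their error are defined as in Section II-A.

*Theorem 2:* Fix a distribution (2) and positive integers $n,A_k,L_k$. There is a random $(n,\mathbf A,\mathbf L)$ hinted code, with the codeword letters of user $k$ i.i.d. according to $P_{X_k}$, that decodes each message tuple correctly with probability at least

$$\mathbb E\left[\frac1{(1+\beta)\prod_{k=1}^M(1+\alpha_k)}\right].\tag{5}$$

Here the expectation is under the $n$-fold product of (2), and

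$$\alpha_k=\frac{P(S_k^n|U_k^n)}{L_kP(S_k^n)},\qquad\beta=\sum_{\mathcal T\ne\emptyset}\Big(\prod_{k\in\mathcal T}A_k\Big)\frac{P(Y^n|\mathbf U^n(\mathcal T^c))}{P(Y^n|\mathbf U^n)}.$$

*Proof:* See Appendix A. ∎

*Theorem 3:* Suppose that a random $(n,\mathbf A,\mathbf L)$ hinted code has error at most $\epsilon$, where $A_k=B_kL_k$ for integers $B_k$. Then, for all positive integers $b,J_1,\ldots,J_M$, there is a random code without hints, of length $nb$ and with message sets $[1:J_k]$, whose error is at most

$$b\epsilon+L_1\cdots L_M\sum_{k=1}^M\frac{J_k}{B_k^{\,b}}.\tag{6}$$

Its inputs are concatenations of codewords from $b$ copies of the hinted code.

*Proof:* See Appendix B. ∎

*Proof of Theorem 1:* First let $(\mathbf R,\mathbf\Gamma)$ satisfy the conditions of the theorem for a single distribution (2).

1) *Costs.* Let $x_k^*$ be a cheapest input letter of user $k$. If $\Gamma_k=c_k(x_k^*)$, then $c_k(X_k)=\Gamma_k$ almost surely. Otherwise, mix $P_{X_k}$ with a small point mass at $x_k^*$. This makes $\mathbb E[c_k(X_k)]<\Gamma_k$ and, by continuity, preserves (4). In both cases, an i.i.d. codeword costs more than $n\Gamma_k$ with probability tending to zero.

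2) *Rates.* Choose $\delta>0$ so that (4) still holds with each $R_k$ replaced by $R_k+3\delta$. Fix an integer $b$ such that

$$\gamma:=b\delta-\sum_{k=1}^M\big(I(U_k;S_k)+\delta\big)>0,$$

and set

$$L_k=\lceil2^{n(I(U_k;S_k)+\delta)}\rceil,\quad B_k=\lceil2^{n(R_k+2\delta)}\rceil,\quad A_k=B_kL_k,\quad J_k=\lceil2^{nb(R_k+\delta)}\rceil.$$

By the weak law of large numbers, the limits

$$\frac1n\log\frac{P(S_k^n|U_k^n)}{P(S_k^n)}\to I(U_k;S_k),\qquad\frac1n\log\frac{P(Y^n|\mathbf U^n)}{P(Y^n|\mathbf U^n(\mathcal T^c))}\to I(\mathbf U(\mathcal T);Y|\mathbf U(\mathcal T^c))$$

hold in probability. Hence $\alpha_k$ and $\beta$ tend to zero in probability, and (5) tends to one.

Whenever a codeword costs more than $n\Gamma_k$, let user $k$ send $(x_k^*,\ldots,x_k^*)$ instead. By step 1, the hinted code still has error $\epsilon_n\to0$. Theorem 3 now gives random codes of length $nb$, with rates at least $R_k+\delta$ and error at most

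$$b\epsilon_n+M2^{M+1}2^{-n\gamma}\to0.$$

Every input sequence of user $k$ costs at most $\Gamma_k$ per letter.

3) *Convex hull.* Let $(\mathbf R,\mathbf\Gamma)$ be a finite convex combination of such tuples, with weights $\lambda_q>0$ and parameters $\delta_q,b_q$. Given $N$, concatenate the corresponding codes with $n=\lfloor\lambda_qN/b_q\rfloor$, and fill the remaining channel uses with cheapest letters. Every realization satisfies (1), and the error tends to zero. User $k$ has at least $2^{N(R_k+\sum_q\lambda_q\delta_q)-O(1)}$ messages, which exceeds $\lceil2^{NR_k}\rceil$ for large $N$. Discard the surplus messages and fix a good realization of the code. ∎

## IV. COMPARISON WITH EARLIER PROOFS

The proof in [1, Appendix B] invokes the covering, conditional typicality and joint typicality lemmas. It splits the users into three classes in every block, bounds an exponent for each split, and sums over all index sequences. None of this is needed above. The channel law enters only the single-block calculation, and the passage to $b$ blocks is a union bound involving no information measures.

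Compared with backward decoding as in [3], [5], [7], the proof needs no typicality lemmas and no termination scheme. The following example shows that termination is a real obstacle in this model.

*Example 1:* Let $M=3$, with binary inputs, uniform bits $S_1,S_2$, a constant $S_3$, and

$$Y=(X_1,\ X_2\oplus S_1,\ X_3\oplus S_2).$$

For uniform inputs and $V_k=S_k$, the expression minimized in (3) equals 2 for $\mathcal A=\{1,3\}$ and 1 for every other nonempty $\mathcal A$. Thus all rates with $R_1+R_2+R_3<1$ are achievable.

User 2 ends the last block holding an index of about $n$ bits. Yet, for fixed inputs of the other users, the law of $Y$ does not depend on $X_2$, and no other transmitter hears user 2. Every link out of user 2 therefore has zero capacity in the sense of [7], and the forwarding used there is unavailable. Delivering the index would require a further stage in which user 1 describes its new states. Theorem 3 applies to this channel as to any other.

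## V. CONCLUSIONS

We have derived the region of Li, Simeone and Yener from Jensen's inequality, the union bound and the weak law of large numbers. The main observation is that the number of possible last indices does not grow with the number of blocks, so that trying all of them costs negligible rate. Since Theorem 3 makes no use of how the hints are chosen, the same device may be useful in other block Markov schemes.

## APPENDIX A
## PROOF OF THEOREM 2

It suffices to treat $n=1$, since $n$ channel uses form one use of the product channel. The stochastic coders and the use of Jensen's inequality follow [10].

**Codebook Generation**:

Independently for each $k$ and $m\in[1:A_k]$, draw $X_k(m)\sim P_{X_k}$. Given $X_k(m)$, draw $V_k(m,1),\ldots,V_k(m,L_k)$ i.i.d. from $P_{V_k|X_k}$. Put $U_k(m,t)=(X_k(m),V_k(m,t))$.

**Encoding**:

Transmitter $k$ sends $X_k(m_k)$. After observing $S_k$, it selects the hint $t$ with probability proportional to

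$$\rho_k(t)=\frac{P(S_k|U_k(m_k,t))}{P(S_k)}.$$

**Decoding**:

Given $(Y,\mathbf t)$, the decoder selects $\mathbf m$ with probability proportional to

$$q_{\mathbf t}(\mathbf m)=P\big(Y\,|\,U_1(m_1,t_1),\ldots,U_M(m_M,t_M)\big).$$

If all weights in a selection vanish, the choice is arbitrary. The selections use independent random seeds, which we include in the random code, so that each realization of the code is deterministic.

**Probability of Error Analysis**:

By symmetry, assume that $\mathbf 1=(1,\ldots,1)$ is sent. Define

$$D_0=\sum_{\mathbf m}q_{\mathbf 1}(\mathbf m),\qquad D_k=\frac1{L_k}\sum_{t=1}^{L_k}\rho_k(t),\quad k\in[1:M].$$

With the convention $0/0=0$, the probability $P_c$ of correct decoding satisfies

$$P_c\ge\sum_{\mathbf t}\mathbb E\left[\frac{q_{\mathbf t}(\mathbf 1)}{\sum_{\mathbf m}q_{\mathbf t}(\mathbf m)}\prod_{k=1}^M\frac{\rho_k(t_k)}{L_kD_k}\right]=\mathbb E\left[\frac{q_{\mathbf 1}(\mathbf 1)\prod_k\rho_k(1)}{D_0D_1\cdots D_M}\right].\tag{7}$$

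The equality holds because permuting the hint indices of a user preserves the joint law of the codebook, states and output, so that all $L_1\cdots L_M$ terms are equal.

Write $U_k=U_k(1,1)$ and $Z=(\mathbf U,\mathbf S,Y)$. The law of $Z$ is $\prod_k\big(P(u_k)P(s_k)\big)P(y|\mathbf x,\mathbf s)$. Multiplying it by $\prod_k\rho_k(1)$, which is a function of $Z$, gives exactly the distribution $P$ in (2). Therefore (7) reads

$$P_c\ge\sum_{z=(\mathbf u,\mathbf s,y):\,P(z)>0}P(z)\,P(y|\mathbf u)\;\mathbb E\left[\frac1{D_0D_1\cdots D_M}\,\Big|\,Z=z\right].\tag{8}$$

Fix such a $z$, and evaluate $\alpha_k$ and $\beta$ at $z$. Given $Z=z$, all of $D_0,\ldots,D_M$ are positive. The pair $(\mathbf S,Y)$ depends on the codebook only through the transmitted inputs, so the rest of the codebook has its conditional law given $\mathbf U=\mathbf u$. This has two consequences.

1) For $t\ne1$, the independence of $X_k$ and $S_k$ under (2) gives

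$$\mathbb E[\rho_k(t)|Z=z]=\sum_vP(v|x_k)\frac{P(s_k|x_k,v)}{P(s_k)}=\frac{P(s_k|x_k)}{P(s_k)}=1.$$

Hence $\mathbb E[D_k|Z=z]\le1+\alpha_k$.

2) Let $\mathbf m\ne\mathbf 1$ and $\mathcal T=\{k:m_k\ne1\}$. The pairs $U_k(m_k,1)$, $k\in\mathcal T$, have laws $P_{U_k}$ and are independent of each other and of $Z$. Since $U_1,\ldots,U_M$ are also independent under (2),

$$\mathbb E[q_{\mathbf 1}(\mathbf m)|Z=z]=P(y|\mathbf u(\mathcal T^c)).$$

At most $\prod_{k\in\mathcal T}A_k$ tuples $\mathbf m$ give the same $\mathcal T$. Hence $\mathbb E[D_0|Z=z]\le P(y|\mathbf u)(1+\beta)$.

The function $1/(d_0\cdots d_M)=\exp(-\sum_k\ln d_k)$ is convex on the positive orthant and decreasing in each argument. Applying Jensen's inequality to the conditional expectation in (8) yields (5). ∎

## APPENDIX B
## PROOF OF THEOREM 3

**Codebook Generation**:

Draw $b$ independent copies of the hinted code, with decoders $g_1,\ldots,g_b$, and identify $[1:A_k]$ with $[1:B_k]\times[1:L_k]$. Independently for each user $k$ and message $w\in[1:J_k]$, draw a *label*

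$$\ell_k(w)=(\ell_{k,1}(w),\ldots,\ell_{k,b}(w))$$

uniformly from $[1:B_k]^b$.

**Encoding**:

Let $w_k$ be the message of user $k$, and put $t_{k,0}=1$. In block $j\in[1:b]$, the user employs the $j$th copy to send

$$m_{k,j}=(\ell_{k,j}(w_k),\,t_{k,j-1}).$$

At the end of the block, it computes the hint $t_{k,j}$. Each input depends only on the user's message and its states in earlier blocks, as Definition 1 requires.

**Decoding**:

The decoder makes one backward pass for each of the $L_1\cdots L_M$ possible values $\hat{\mathbf t}_b$ of the last hints. For $j=b,\ldots,1$, it computes $g_j(y_j^n,\hat{\mathbf t}_j)$, and reads from the result the $j$th label symbol of every user and the tuple $\hat{\mathbf t}_{j-1}$.

Each pass produces one string in $[1:B_k]^b$ for user $k$. Let $\mathcal L_k$ be the set of these strings over all passes, so that $|\mathcal L_k|\le L_1\cdots L_M$. For each $k$, the decoder outputs the unique $w$ with $\ell_k(w)\in\mathcal L_k$, or an arbitrary message if there is no unique such $w$.

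**Probability of Error Analysis**:

Fix the messages $\mathbf w$. An error can occur in only two ways.

1) *A transmitted label is missing from its list.* Let $E_j$ be the event $g_j(Y_j^n,\mathbf t_j)\ne\mathbf m_j$, defined with the true hints. The tuple $\mathbf m_j$ is determined by the labels and the earlier blocks. It is thus independent of the code, states and noise of block $j$, and so $\Pr(E_j)\le\epsilon$. If no $E_j$ occurs, the pass that starts from the true $\mathbf t_b$ recovers $\mathbf m_b,\ldots,\mathbf m_1$ in turn, and hence all transmitted labels. This case therefore has probability at most $b\epsilon$.

2) *Another label is in a list.* For $w\ne w_k$, the label $\ell_k(w)$ is used neither in the transmission nor in the backward passes. It is therefore independent of $\mathcal L_k$, and belongs to $\mathcal L_k$ with probability at most $L_1\cdots L_M/B_k^{\,b}$.

Summing the last bound over all $k$ and $w\ne w_k$, and adding $b\epsilon$, gives (6). ∎

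## REFERENCES

[1] M. Li, O. Simeone, and A. Yener, "Multiple access channels with states causally known at transmitters," *IEEE Trans. Inf. Theory*, vol. 59, no. 3, 2013; arXiv:1011.6639.

[2] A. Lapidoth and Y. Steinberg, "The multiple access channel with two independent states each known causally to one encoder," in *Proc. IEEE Int. Symp. Inf. Theory*, 2010.

[3] A. Lapidoth and Y. Steinberg, "A note on multiple-access channels with strictly-causal state information," arXiv:1106.0380, 2011.

[4] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011; arXiv:1002.3188.

[5] X. Wu and L.-L. Xie, "On the optimal compressions in the compress-and-forward relay schemes," *IEEE Trans. Inf. Theory*, vol. 59, no. 5, 2013.

[6] G. Kramer and J. Hou, "Short-message quantize-forward network coding," arXiv:1102.4930, 2011.

[7] J. Hou and G. Kramer, "Short message noisy network coding with a decode-forward option," *IEEE Trans. Inf. Theory*, vol. 62, no. 1, pp. 89–107, 2016; arXiv:1304.1692.

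[8] F. M. J. Willems, "Informationtheoretical results for the discrete memoryless multiple access channel," Ph.D. dissertation, Katholieke Universiteit Leuven, 1982.

[9] A. Lapidoth and B. Ni, "Rates and nearly-lossless state over a multi-access channel with causal state information," arXiv:2610.41860, 2026.

[10] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE Int. Symp. Inf. Theory*, 2013; arXiv:1303.0696.

[11] V. Guruswami, "List decoding with side information," in *Proc. IEEE Conf. Computational Complexity*, 2003.
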